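\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sD}{\mathsf D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bd}{\mathbf d}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Monopole Floer Homology with Lagrangian Boundary Conditions:\\ Compactness and the Gluing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
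\maketitle

\begin{abstract}
Cut a closed $3$-manifold $Z$ into a manifold with boundary $Y$ and a union of handlebodies $H$. The boundary values of the monopoles on $H$ form a Lagrangian submanifold, which Nguyen proposed as a boundary condition for a monopole Floer theory of $Y$. We construct this theory when $H$ is a thin neighborhood of its spine, as can always be arranged by an isotopy. We prove that an energy bound implies compactness. For non-torsion $\spinc$ structures we prove that the Floer homology is well defined mod $2$ and is isomorphic to the monopole Floer homology of $Z$. We also show that this isomorphism can fail for other monopole Lagrangians.
\end{abstract}

\tableofcontents

\section{Introduction}

Monopole Floer homology is the Morse homology of the Chern-Simons-Dirac functional of a closed $3$-manifold $Z$ \cite{KM}. When a surface $\Sigma$ cuts $Z$ into pieces $Y$ and $Y'$, one would like to compute it on $Y$, using only data that $Y'$ leaves on $\Sigma$. Nguyen \cite{N1} found a candidate for these data. Under a mild topological hypothesis, the boundary values of the monopoles on $Y'$ form a Lagrangian submanifold $\cL(Y')$ of the space of connections and spinors on $\Sigma$. In \cite{N2} he imposed this Lagrangian, at each time, as a boundary condition for the Seiberg-Witten equations on $\R\times Y$. He proved regularity, a Fredholm property, and compactness for solutions whose curvature and first derivatives are bounded in $L^p$ with $p>4$. The energy gives only $p=2$. Two problems were therefore left open in \cite{N2}: to define a Floer homology for the pair $(Y,\cL(Y'))$, and to decide for which $Y'$ it recovers the Floer homology of $Z$.

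In this paper we solve both problems when $Y'$ is a thin union of handlebodies. Let $Z$ be a closed, connected, oriented Riemannian $3$-manifold with a $\spinc$ structure $\s$, and let $\Gamma\subset Z$ be an embedded finite graph. Let $H=H_r$ be a regular neighborhood of $\Gamma$ of thickness $r$ (see Section \ref{SecSetup}), let $Y=Y_r$ be the closure of its complement, and put $\Sigma=\partial Y$ and $\cL=\cL(H)$. Every decomposition of $Z$ in which one side is a union of handlebodies is isotopic to one of these, so $Y$ can be any compact connected oriented $3$-manifold with nonempty boundary.

A configuration on $\R\times Y$ consists of a path $\gamma(t)=(B(t),\Psi(t))$ of connections and spinors on $Y$, together with the $dt$ component $\phi$ of the connection. The boundary value problem is
\begin{equation}\label{BVP}
\partial_t\gamma+\bd_\gamma\phi+SW_3(\gamma)+\nabla q(\gamma)=0,\qquad \gamma(t)|_\Sigma\in\cL .
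\end{equation}
Here $\bd_\gamma$ is the infinitesimal gauge action, and $q$ is a \emph{local perturbation}, that is, a cylinder function supported away from $\Gamma$ (Appendix \ref{AppPert}). The Lagrangian is not perturbed, and for $q=0$ these are exactly the equations of \cite{N2}. The \emph{energy} of a solution is the integral of $|\partial_t\gamma+\bd_\gamma\phi|^2$. Let $\bF=\Z/2$.

\medskip
\noindent\textbf{Main Theorem.} \emph{Fix $Z$, $\s$ and $\Gamma$ as above.
\begin{enumerate}
\item[(i)] For every local perturbation $q$ and every $E>0$ there is an $r_0>0$ with the following property. If $r\le r_0$, then for all smooth solutions of (\ref{BVP}) on $[-3,3]\times Y$ with energy at most $E$, the curvature, the spinor, and each of their covariant derivatives are uniformly bounded on $[-1,1]\times Y$.
\item[(ii)] Suppose $c_1(\s)$ is non-torsion. There are a local perturbation $q$ and an $r_0>0$ such that the following holds for $r\le r_0$. Modulo gauge and translation, (\ref{BVP}) has finitely many critical points and finitely many trajectories of index one, and the latter are cut out transversely. Counting them mod $2$ defines a differential, whose homology $\HM(Y,\cL)$ satisfies
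$$\HM(Y,\cL)\;\cong\;\HM(Z,\s;\bF).$$
The isomorphism comes from an isomorphism of chain complexes, and it holds with every local system of $\bF$-vector spaces.
\end{enumerate}}
\medskip

For non-torsion $\s$, the ``to'' and ``from'' groups of \cite{KM} coincide, and $\HM(Z,\s)$ denotes either one. Taking $\Gamma$ to be the union of the two spines of a Heegaard splitting, we obtain the following.

\medskip
\noindent\textbf{Corollary.} \emph{Let $Z=H_0\cup([0,1]\times\Sigma_g)\cup H_1$ be a Heegaard splitting and let $c_1(\s)$ be non-torsion. For a suitable metric and perturbation,}
$$\HM(Z,\s;\bF)\cong \HM\big([0,1]\times\Sigma_g,\ \cL(H_0)\times\cL(H_1)\big).$$

This is the Seiberg-Witten version of the first step of the program of Salamon and Wehrheim for the Atiyah-Floer conjecture. Our second theorem shows that some condition on $Y'$ is needed beyond the hypothesis of \cite{N1}. As in \cite{N1}, we allow the monopole equations to be perturbed to $SW_3=(\eta,0)$.

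\medskip
\noindent\textbf{Theorem A.} \emph{Let $c_1(\s)$ be non-torsion, and let $\eta$ be a coexact $1$-form for which $Z$ has finitely many monopoles modulo gauge. Let $Y\subset Z$ be a sufficiently small ball, and let $Y'$ be the closure of its complement. Then every trajectory on $Y$ with boundary condition $\cL(Y')$ is constant. In particular, there are $(Z,\s)$ and a local system for which the Floer homology of $(Y,\cL(Y'))$ differs from that of $Z$.}
\medskip

We do not construct the Floer homology for torsion $\s$ or over $\Z$, and we do not treat the $U$ map. The radius $r_0$ depends on the energy bound. This suffices for (ii) because the index determines the energy.

The model for this subject is the instanton theory of Salamon and Wehrheim \cite{SaWe}, which rests on Wehrheim's bubbling analysis \cite{We}. Its comparison with the closed theory is the subject of their preprint \cite{SaWe2}; see also \cite{DFL}. In that setting the Lagrangian is compact and finite dimensional modulo gauge. A monopole Lagrangian is neither, and the energy does not prevent the boundary value at a given time from lying far out in $\cL$, where the geometry of $\cL$ is unknown. Other Floer theories for manifolds with boundary use sutures \cite{KM2}, cylindrical ends over tori \cite{Wa}, or holomorphic curves \cite{LOT}. None of them counts solutions of (\ref{BVP}).

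Our starting point is to extend a solution of (\ref{BVP}) over $H$ by monopoles. It then solves the flow equation on $Z$ with the time derivative multiplied by the characteristic function of $Y$. Although $H$ has small volume, this is not a small perturbation of the flow in the usual norms. We show that it becomes one in the scale-invariant space $L^3(Z)$. Compactness comes from an isoperimetric inequality and a Morrey iteration, as for holomorphic curves. The essential points are that the inequality involves only the two endpoints of a path, and that its hypothesis passes from one time scale to the next because $|\Psi|$ is subharmonic on $H$ up to a bounded term.

\medskip
\noindent\textit{Outline of Paper:} Section \ref{SecSetup} rewrites (\ref{BVP}) as an equation on $Z$. Section \ref{SecLinear} proves linear estimates that are uniform in $r$. Sections \ref{SecCompact} and \ref{SecFloer} prove parts (i) and (ii) of the main theorem, and Section \ref{SecFail} proves Theorem A. The appendices describe the perturbations and state the results from harmonic analysis that we use.

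\section{The Basic Setup}\label{SecSetup}

We follow the conventions of \cite{KM,N1}. Configurations are written $\gamma=(B,\Psi)$ and tangent vectors $w=(b,\psi)$. Superscripts $b$ and $s$ denote $1$-form and spinor components. Put $\mu(\Psi)=\rho^{-1}(\Psi\Psi^*)_0$. The map
$$SW_3(\gamma)=\big(\tfrac12*F_{B^t}+\mu(\Psi),\ D_B\Psi\big)$$
is the gradient of the Chern-Simons-Dirac functional $CSD$. Gauge transformations act by $e^\xi\gamma=(B-d\xi,e^\xi\Psi)$ and $\phi\mapsto\phi-\partial_t\xi$, so that $\bd_\gamma\xi=(-d\xi,\xi\Psi)$. We fix a smooth connection $B_0$ and set $\sD=*d\oplus D_{B_0}$.

Wherever $D_B\Psi=0$ we have $d^*\mu(\Psi)=0$. With $\Delta=d^*d$, a monopole satisfies
\begin{equation}\label{Bochner}
\Delta|\Psi|^2+2|\nabla_B\Psi|^2+|\Psi|^4+\tfrac12\,\mathrm{scal}\,|\Psi|^2=0 .
\end{equation}
Since $CSD$ is a cubic polynomial,
\begin{equation}\label{trap}
\big|CSD(\gamma+w)-CSD(\gamma)-\tfrac12\ip{SW_3(\gamma)+SW_3(\gamma+w)}{w}\big|\lesssim\|w\|_3^3 .
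\end{equation}
We write $\cF=CSD+q$ and $S=SW_3+\nabla q$. The Weitzenb\"ock formula on $Z$ and property (Q2) of Appendix \ref{AppPert} give
\begin{equation}\label{Weitz}
\|F_{B^t}\|_2+\|\nabla_B\Psi\|_2+\|\Psi\|_4^2\lesssim 1+\|S(\gamma)\|_2 .
\end{equation}
By Kato's inequality, the same bound holds for the $H^1$ norm of $|\Psi|$, and hence for $\|\Psi\|_6$. A \emph{Coulomb representative} of $\gamma$ is a gauge equivalent configuration such that $B-B_0$ is coclosed and has harmonic part in a fixed compact fundamental domain. For such a representative, $\|B-B_0\|_{H^1}\lesssim1+\|S(\gamma)\|_2$. A bound on $\|S(\gamma)\|_2$ therefore bounds the whole representative in $H^1$.

\medskip
\noindent\textbf{Thin handlebodies.} After an isotopy, the edges of $\Gamma$ are smooth and leave each vertex as geodesics in distinct directions. Let $H_r$ be the union of the tubes of radius $r$ about the edges and the balls of radius $Kr$ about the vertices. Here $K$ is a large constant, and the corners are rounded in a fixed way at scale $r$. Rescaled by $1/r$ about any points of $H_r$, the pairs $(Z,H_r)$ subconverge smoothly to $(\R^3,H_\infty)$, where $H_\infty$ is a solid cylinder or a ball with half-infinite solid cylinders attached. Thus the standard local estimates at scales at most $r$ hold with uniform constants. Note that $\mathrm{vol}(H)\lesssim r^2$ and $\mathrm{area}(\Sigma)\lesssim r$. We allow $r=0$, which means $H=\emptyset$ and $Y=Z$.

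\medskip
\noindent\textbf{Glued configurations.} A \emph{glued configuration} is a configuration on $Z$ that is smooth on $Y$ and on $H$, is a monopole on $H$, and whose spinor and tangential connection are continuous across $\Sigma$. We have $H^1(H,\Sigma)=0$. So by the main theorem of \cite{N1}, restriction is a diffeomorphism from the monopoles on $H$ in Coulomb gauge onto $\cL$, in all sufficiently strong Besov topologies. Hence a smooth configuration on $Y$ with boundary value in $\cL$ extends to a glued configuration, uniquely up to gauge transformations of $H$ that are trivial on $\Sigma$, and smooth paths extend to smooth paths. The gauge group for $(Y,\cL)$ consists of the gauge transformations of $Y$ that extend over $Z$.

For a glued configuration, $F_{B^t}$ and $\nabla_B\Psi$ have no singular part along $\Sigma$. So (\ref{trap}) and (\ref{Weitz}) apply, and $S(\gamma)$ is an $L^2$ section supported in $Y$. Let $f$ be the characteristic function of $Y$. Then (\ref{BVP}) is equivalent to
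\begin{equation}\label{feq}
f(\partial_t\gamma+\bd_\gamma\phi)+S(\gamma)=0\qquad\text{on }Z .
\end{equation}
The energy of a solution on an interval is $\int\|S(\gamma(t))\|_2^2\,dt$, which equals the drop in $\cF$. By elliptic regularity, the critical points of (\ref{feq}) modulo gauge are exactly those of $\cF$ on $Z$.

\medskip
\noindent\textbf{Trajectories.} Gauge transformations of class $W^{1,3}$ act isometrically on $L^3$ configurations, so $d_3(\gamma,\gamma')=\inf_u\|\gamma-u\gamma'\|_3$ is a metric on the quotient. A \emph{trajectory} from $\alpha$ to $\beta$ is a smooth solution on $\R\times Y$ of finite energy whose glued extension converges in $d_3$ to the critical points $\alpha$ and $\beta$ as $t\to-\infty$ and $t\to+\infty$. Its image in the Picard torus of $Z$ has a homotopy class $z$, and its \emph{index} is the relative grading $\mathrm{gr}_z(\alpha,\beta)$ of \cite{KM}.

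There are times tending to $\pm\infty$ at which $\|S\|_2\to0$, and along these the Coulomb representatives converge weakly in $H^1$. Hence the energy depends only on $\alpha,\beta$ and $z$. Changing $z$ by $u\in H^1(Z;\Z)$ changes both the index and the energy by fixed nonzero multiples of $\ip{u\cup c_1(\s)}{[Z]}$ \cite[Lemmas 4.1.3 and 14.4.6]{KM}. So for given endpoints, the index and the energy determine each other.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(Z)$, and $\ip\cdot\cdot$, $\ip\cdot\cdot_Y$, $\ip\cdot\cdot_H$ for the real $L^2$ pairings. The space $L^2(\R;L^p(Z))$ is abbreviated $L^2L^p$, and similarly for $L^\infty L^p$ and $H^kL^p$. The radius $r$ is always small, and the constants in $\lesssim$ never depend on it. The letter $K$ denotes a large constant that is independent of $r$.

\section{Linear Theory}\label{SecLinear}

\subsection{Inequalities on Thin Handlebodies}

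\begin{Lemma}\label{LemExt}
There is a linear extension $\xi\mapsto\hat\xi$ of functions from $Y$ to $Z$ that preserves constants and satisfies, for $x\in H$ and $1<p<\infty$,
$$\|\hat\xi\|_{L^p(B(x,r))}\lesssim\|\xi\|_{L^p(Y\cap B(x,Kr))},\qquad \|d\hat\xi\|_{L^p(B(x,r))}\lesssim\|d\xi\|_{L^p(Y\cap B(x,Kr))}.$$
In particular, the Sobolev and Poincar\'e inequalities hold on $Y$ uniformly in $r$.
\end{Lemma}

\begin{proof}
Take a partition of unity $\chi_j$ on $H$ subordinate to balls $B_j$ of radius $r$ with bounded overlap. Let $a_j$ be the mean of $\xi$ over the part of $Y$ in a fixed large multiple of $B_j$. Let $\tilde\xi$ be the reflection of $\xi$ in a collar of $\Sigma$ of width comparable to $r$, and let $\chi$ be a cutoff for this collar. On $H$ set $\hat\xi=\chi\tilde\xi+(1-\chi)\sum\chi_ja_j$. The complement of each model $H_\infty$ is connected, so the estimates follow from the Poincar\'e inequality at scale $r$.
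\end{proof}

For $0<\lambda\le1$ let $Y^\lambda=\{x\in Y:\mathrm{dist}(x,H)<\lambda\}$.

\begin{Lemma}\label{LemTrace}
The following inequalities hold:
\begin{gather}
\|a\|_{L^2(Y^\lambda)}\lesssim\lambda^{1/2}\|a\|_{W^{1,3/2}(Z)},\label{layer}\\
\|h\|^2_{L^2(\Sigma)}\lesssim\|h\|_{L^2(Y)}\|h\|_{H^1(Y)},\qquad \|h\|_{L^2(\Sigma)}\lesssim r^{1/4}\|h\|_{H^1(Z)},\label{trace}\\
\|\beta\|_4+r^{-3/4}\|\beta\|_{L^2(H)}\lesssim\|\beta\|_2^{1/4}\|\beta\|_{H^1(Z)}^{3/4}.\label{tube}
\end{gather}
\end{Lemma}

\begin{proof}
In any ball of radius $s$, the area of $\Sigma$ is $O(s^2)$ and the volume of $Y^\lambda$ is $O(\lambda s^2)$. For $\lambda\le r$ the second bound follows from the first. For $\lambda\ge r$ it holds because $Y^\lambda$ lies within $K\lambda$ of $\Gamma$. So Theorem \ref{ThmMZ} applies to area on $\Sigma$ and to $\lambda^{-1}$ times volume on $Y^\lambda$. Applying it to $|a|^2$ gives (\ref{layer}). Applying it to $\hat h^2$, and to $h^4$ followed by H\"older's inequality, gives (\ref{trace}).

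The $L^4$ bound in (\ref{tube}) is the Gagliardo-Nirenberg inequality. On a two-dimensional slice normal to an edge, the $L^2$ norm over a disk of radius $Kr$ is at most a constant times
$$r^{3/4}\|\beta\|_{L^8}\lesssim r^{3/4}\|\beta\|_{L^2}^{1/4}\|\beta\|_{H^1}^{3/4}.$$
We square this and integrate along slightly prolonged edges.
\end{proof}

The next estimate holds for monopoles of any size.

\begin{Lemma}\label{LemPoisson}
Every monopole on $H$ satisfies $\|\Psi\|_{L^3(H)}\lesssim\|\Psi\|_{L^2(\Sigma)}$.
\end{Lemma}

\begin{proof}
By (\ref{Bochner}), the function $h=(|\Psi|^2+\epsilon)^{1/2}$ satisfies $\Delta h\le Ch$. Given $k\ge0$ on $H$, let $u\geq0$ solve $\Delta u=k$ with $u|_\Sigma=0$. We have $\|v\|_{L^2(H)}\lesssim r\|dv\|_{L^2(H)}$ for $v\in H^1_0(H)$. Testing the equation against $u^{1/2}$ and taking $v=u^{3/4}$ gives $\|u\|_{3/2}\lesssim r^2\|k\|_{3/2}$. Summing the local elliptic estimates at scale $r$, we get
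$$\|\nabla du\|_{L^{3/2}(H)}+r^{-1}\|du\|_{L^{3/2}(H)}\lesssim\|k\|_{3/2}.$$
The local trace inequalities $W^{1,3/2}\to L^2$ and the inclusion $\ell^{3/2}\subset\ell^2$ then give $\|\partial_\nu u\|_{L^2(\Sigma)}\lesssim\|k\|_{3/2}$. By Green's formula,
$$\int_Hhk\le C\int_Huh-\int_\Sigma h\,\partial_\nu u\lesssim\big(r^2\|h\|_{L^3(H)}+\|h\|_{L^2(\Sigma)}\big)\|k\|_{3/2}.$$
Take $k=h^2$, absorb the first term, and let $\epsilon\to0$.
\end{proof}

\subsection{Gauge Fixing}

For a $1$-form $\beta$ on $Y$, let $P\beta$ be its orthogonal projection onto $dH^1(Y)$. Thus $\beta-P\beta$ is coclosed and has vanishing normal component on $\Sigma$.

\begin{Proposition}\label{PropHelm}
For $4/3<p<4$, the projection $P$ is bounded on $L^p(Y)$ uniformly in $r$.
\end{Proposition}

\begin{proof}
We use the local estimate for the Neumann problem on a ball $B$ of radius $R\le r$. If $\ip{du-\beta}{d\eta}_Y=0$ for all $\eta\in H^1(Y)$ supported in $2B$, then
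\begin{equation}\label{locN}
\|du\|_{L^4(Y\cap B)}\lesssim R^{-3/4}\|du\|_{L^2(Y\cap2B)}+\|\beta\|_{L^4(Y\cap 2B)}.
\end{equation}

First suppose that $\beta$ is a $1$-form on $Z$ and that $\ip{du}{d\eta}_Y=\ip{\beta}{d\hat\eta}_H$ for all $\eta\in H^1(Y)$. Taking $\eta=u$ gives $\|du\|_{L^2(Y)}\lesssim\|\beta\|_{L^2(H)}$. For $\eta$ supported in a ball $2B$ of radius $2r$, Lemma \ref{LemExt} bounds the right side by $C\|\beta\|_{L^4(KB)}\|d\eta\|_{L^{4/3}(Y)}$. By the Hahn-Banach theorem we may then apply (\ref{locN}). Summing over balls and using (\ref{tube}), we obtain
\begin{equation}\label{corr}
\|du\|_{L^4(Y)}\lesssim r^{-3/4}\|\beta\|_{L^2(H)}+\|\beta\|_4\lesssim\|\beta\|_2^{1/4}\|\beta\|^{3/4}_{H^1}.
\end{equation}

Now let $B$ be any ball, of radius $R$, and let $d\xi=P\beta$ with $\beta$ vanishing on $8B$. Put $M=\|d\xi\|_{L^2(Y\cap4B)}$. We claim that
\begin{equation}\label{RH}
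\|d\xi\|_{L^4(Y\cap B)}\lesssim R^{-3/4}M .
\end{equation}
For $R\le Kr$ this follows from (\ref{locN}). By a covering argument we may also assume that $R$ is below a fixed radius. For $R\ge Kr$, normalize $\hat\xi$ to have mean zero on $2B$. Lemma \ref{LemExt} gives $\|d\hat\xi\|_{L^2(2B)}\lesssim M$ and $\|\hat\xi\|_{L^2(2B)}\lesssim RM$. Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $2B$. Then
$$\ip{d(\chi\xi)}{d\eta}_Y=\ip{\beta_1}{d\eta}_Y+\ip{g}{\eta}_Y,\qquad\beta_1=\hat\xi\,d\chi,\quad g=-f\,d\xi\cdot d\chi .$$
Taking $\eta=1$ shows that $g$ has mean zero, so we may solve $\Delta k=d^*\beta_1+g$ on $Z$. We have $\|\beta_1\|_2+\|g\|_{6/5}\lesssim M$ and $\|\beta_1\|_{H^1}+\|g\|_2\lesssim M/R$. Hence $dk$ and $\beta_1$ are $O(M)$ in $L^2$ and $O(M/R)$ in $H^1$. Testing the equation for $k$ against $\hat\eta$ gives
$$\ip{d(\chi\xi-k)}{d\eta}_Y=\ip{dk-\beta_1}{d\hat\eta}_H .$$
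So (\ref{RH}) follows from (\ref{corr}) and the bound (\ref{tube}) for $dk$.

Theorem \ref{ThmShen}, applied to $\beta\mapsto fP(\beta|_Y)$, proves the result for $2<p<4$. The rest follows by duality.
\end{proof}

Let $\Pi$ be the orthogonal projection onto coclosed $1$-forms on $Z$. Define
$$Jb=\Pi b-d\hat\xi,\quad\text{where } d\xi=P(\Pi b|_Y),\qquad\text{and}\qquad\bJ(b,\psi)=(Jb,\psi).$$
For a $1$-form $g$ on $Z$, let $\phi_r(g)$ be the function of mean zero on $Y$ such that
\begin{equation}\label{phidef}
\ip{d\phi_r(g)}{d\eta}_Y=\ip{g}{d\hat\eta}\qquad\text{for all }\eta .
\end{equation}

\begin{Lemma}\label{LemJ}
Let $4/3<p<4$.
\begin{enumerate}
\item[(i)] $J$ is a projection along the exact forms, uniformly bounded on $L^p$. Its adjoint $J^*$ is a projection onto the coclosed forms. On $Y$ we have $Jb=b-Pb$, so $fJb$ is coclosed on $Z$. As $r\to0$, $J\to\Pi$ strongly on $L^2$ and on $L^3$.
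\item[(ii)] $\|d\phi_r(g)\|_{L^p(Y)}\lesssim\|g\|_p$. If $g$ is coclosed in the interior of $H$, then $J^*g=g-f\,d\phi_r(g)$. As $r\to0$, $f\phi_r\to\phi_0$ in operator norm from $L^2$ to $L^3$, and strongly from $L^{3/2}$ to $L^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The bound follows from Lemma \ref{LemExt} and Proposition \ref{PropHelm}, and the algebraic statements follow from the definition. For the $\xi$ defining $Jb$ we have $\|d\xi\|^2_{L^2(Y)}=-\ip{\Pi b}{d\hat\xi}_H$. Hence $\|Jb-\Pi b\|_2\lesssim\|\Pi b\|_{L^2(H)}\to0$. Interpolation with the bound on $L^{7/2}$ gives convergence in $L^3$ for smooth $b$, and so for all $b\in L^3$.

(ii) By Lemma \ref{LemExt}, the right side of (\ref{phidef}) equals $\ip{g'}{d\eta}_Y$ for some $g'$ with $\|g'\|_{L^p(Y)}\lesssim\|g\|_p$. Then $d\phi_r(g)=Pg'$.

The form $g-f\,d\phi_r(g)$ annihilates every $d\hat\eta$. If $g$ is coclosed in $H$, it also annihilates $d\eta$ for every $\eta$ vanishing on $Y$. It is then coclosed on $Z$, and so fixed by $J^*$. Also $J^*(f\,d\phi)=0$ for every $\phi$, by (i). This proves the formula for $J^*g$.

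Finally, let $r_n\to0$ and $g_n\rightharpoonup g$ in $L^2$. The extensions of $\phi_{r_n}(g_n)$ are bounded in $H^1(Z)$. For a smooth function $\eta$ on $Z$ we have $d\hat\eta\to d\eta$ in $L^2$, so their only weak limit is $\phi_0(g)$. Rellich's lemma gives the convergence in norm. Strong convergence on $L^{3/2}$ follows by density.
\end{proof}

\subsection{The Degenerate Operator}

\begin{Lemma}\label{LemKey}
Let $w=\bJ w\in L^3$. Suppose $\sD w=g_1+g_2$ on $Z$, where $g_1\in L^{3/2}$, and $g_2\in L^2$ is supported in $Y$. Then for every $\lambda\in(0,1]$,
$$\|w\|_3\lesssim\|g_1\|_{3/2}+\lambda^{1/2}\|g_2\|_2+\lambda^{-1/2}\|w\|_{L^2(Y)} .$$
\end{Lemma}

\begin{proof}
Choose finitely many smooth sections $c_j$, supported off $\Gamma$ and with coclosed $1$-form components, that detect the harmonic $1$-forms and the harmonic spinors. For the $1$-forms we may use Poincar\'e duals of loops in $Z\setminus\Gamma$. The elliptic estimate for $(\Pi b,\psi)$ and Lemma \ref{LemJ} give
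$$\|w\|_3\lesssim\|\sD w\|_{W^{-1,3}}+\sum_j|\ip{w}{c_j}| .$$
The last sum is $O(\|w\|_{L^2(Y)})$. Since $L^{3/2}\subset W^{-1,3}$, it remains to estimate $\ip{g_2}{a}$ for $\|a\|_{W^{1,3/2}}\le1$.

Let $a_\lambda$ be the mollification of $a$ at scale $\lambda$, multiplied by $\min(1,\mathrm{dist}(\cdot,H)/\lambda)$. It vanishes on $H$. By (\ref{layer}) and the embedding $W^{1,3/2}\subset H^{1/2}$,
$$\|a-a_\lambda\|_{L^2(Y)}\lesssim\lambda^{1/2},\qquad\|a_\lambda\|_{H^1}\lesssim\lambda^{-1/2},\qquad\|a_\lambda\|_3\lesssim1 .$$
The lemma now follows from the identity
$$\ip{g_2}{a}=\ip{g_2}{a-a_\lambda}_Y+\ip{w}{\sD a_\lambda}_Y-\ip{g_1}{a_\lambda}.\qedhere$$
\end{proof}

Fix a real number $\lambda_0$ outside the spectrum of $\sD$. We complexify all spaces when we take Fourier transforms in $t$.

\begin{Proposition}\label{PropRes}
For $g\in L^2L^{3/2}$ there is a unique $u=R_rg\in L^2L^3$ such that
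$$\bJ u=u,\qquad\big(f(\partial_t-\lambda_0)+\sD\big)u=\bJ^*g .$$
It satisfies $\|u\|_{L^2L^3}+\|fu\|_{H^{1/2}L^2}\lesssim\|g\|_{L^2L^{3/2}}$. Moreover, $R_r\to R_0$ in operator norm on $L^2(\R\times Z)$ as $r\to0$.
\end{Proposition}

\begin{proof}
For $\tau\in\R$ consider the equations $\bJ w=w$ and $((i\tau-\lambda_0)f+\sD)w=\bJ^*g$ on $Z$. Pairing with $w$ and taking imaginary parts gives
\begin{equation}\label{Im}
|\tau|\,\|w\|_{L^2(Y)}^2\le|\ip gw| .
\end{equation}
For $|\tau|\ge1$, Lemma \ref{LemKey} with $\lambda=1/|\tau|$ gives
$$\|w\|_3\lesssim\|g\|_{3/2}+|\tau|^{1/2}\|w\|_{L^2(Y)}\lesssim\|g\|_{3/2}+\|g\|_{3/2}^{1/2}\|w\|_3^{1/2},$$
and therefore $\|w\|_3\lesssim\|g\|_{3/2}$.

For $|\tau|\le1$, Lemma \ref{LemKey} gives $\|w\|_3\lesssim\|g\|_{3/2}+\|w\|_{L^2(Y)}$. Suppose the last term could not be dropped for small $r$. We would get $r_n\to0$ and solutions with $\|w_n\|_3=1$, $g_n\to0$, and $\|w_n\|_{L^2(Y)}$ bounded below. The sections $(\Pi b_n,\psi_n)$ are bounded in $W^{1,3/2}$, so they subconverge in $L^2$. Since $J\to\Pi$ strongly, the limit would be a nonzero element of the kernel of $i\tau-\lambda_0+\sD$, which is impossible.

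In terms of the unknown $(\Pi b,\psi)\in W^{1,3/2}$, our operator is a compact perturbation of $\sD$ acting on coclosed forms and spinors. It therefore has index zero. So we have solution operators $R(\tau):L^{3/2}\to L^3$, bounded uniformly in $\tau$ and $r$. By (\ref{Im}) and the relation $R(\tau)^*=R(-\tau)$,
$$\|fR(\tau)\|_{L^{3/2}\to L^2}+\|R(\tau)f\|_{L^2\to L^3}\lesssim|\tau|^{-1/2},\qquad\|fR(\tau)f\|_{L^2\to L^2}\le|\tau|^{-1}.$$
Since $R'(\tau)=-iR(\tau)fR(\tau)$, Theorem \ref{ThmMult} applies to $R(\tau)$ and to $(1+\tau^2)^{1/4}fR(\tau)$. This proves existence and the estimate. Uniqueness follows by taking Fourier transforms.

For the last statement we use Plancherel's theorem. If $|\tau|\ge T$, the norm of $R(\tau)$ on $L^2(Z)$ is $O(T^{-1/2}+r^{1/3})$, by the bound above on $Y$ and H\"older's inequality on $H$. For $|\tau|\le T$, let $r_n\to0$, $\tau_n\to\tau$, and $g_n\rightharpoonup g$ in $L^2$. The sections $(\Pi b_n,\psi_n)$ are bounded in $H^1$. So the solutions $w_n$ converge strongly in $L^2$ to the solution for $r=0$. This gives convergence in norm, uniformly for $|\tau|\le T$.
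\end{proof}

\subsection{The Equations in Standard Gauge}

Let $\gamma^0=(B^0,\Psi^0)$ be a smooth path of smooth configurations on $Z$, bounded with all derivatives. Write $\gamma=\gamma^0+w$ and put $\kappa(w)=\ip{\psi}{i\Psi^0}$. A solution of (\ref{feq}) is in \emph{standard gauge} relative to $\gamma^0$ if $\bJ w=w$ and the mean of $\phi$ over $Y$ is $i\kappa(w)$. Relative to the constant path $(B_0,0)$ we have $\kappa=0$, and every solution can be put in standard gauge. Define
\begin{gather*}
N(w)=S(\gamma^0+w)+f\partial_t\gamma^0-\sD w,\qquad \phi(w)=\phi_r(N^b(w))+i\kappa(w),\\
\cN(w)=N(w)+(0,f\phi(w)\Psi).
\end{gather*}
These expressions contain no derivatives of $w$. By Lemma \ref{LemJ} and (Q3), $\cN$ is a smooth map from $L^3$ to $L^{3/2}$. Its derivatives are bounded on bounded sets, uniformly in $r$ and $t$.

\begin{Lemma}\label{LemStd}
A solution of (\ref{feq}) in standard gauge satisfies $\phi=\phi(w)$ and
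\begin{equation}\label{std}
f\partial_tw+\sD w+\bJ^*\cN(w)=0,\qquad\bJ w=w .
\end{equation}
Conversely, if $w$ solves (\ref{std}) and $\Psi(t)\in H^1(Z)$ for all $t$, then $(\gamma,\phi(w))$ solves (\ref{feq}).
\end{Lemma}

\begin{proof}
The $1$-form part of (\ref{feq}) reads $f\partial_tb+*db+N^b-f\,d\phi=0$, and its first two terms are coclosed. Pairing with $d\hat\eta$ identifies $\phi$, and applying $J^*$ gives (\ref{std}).

Conversely, the spinor part of (\ref{std}) says that $D_B\Psi=0$ on $H$. So $N^b$ is coclosed there, and Lemma \ref{LemJ}(ii) recovers the $1$-form part of (\ref{feq}).
\end{proof}

\section{Compactness}\label{SecCompact}

\subsection{An Isoperimetric Inequality}

Let $\Pi_0$ be the projection onto coexact $1$-forms on $Z$. For a glued configuration, define the gauge invariant quantities
$$n(\gamma)=\|\Psi\|_{L^2(\Sigma)},\qquad m(\gamma)=n(\gamma)+\|\Pi_0(B-B_0)\|_{L^3(H)} .$$
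By (\ref{Weitz}), (\ref{trace}) and H\"older's inequality,
\begin{equation}\label{msmall}
m(\gamma)\lesssim r^{1/4}\big(1+\|S(\gamma)\|_2\big).
\end{equation}

\begin{Lemma}\label{LemIso}
There is an $\epsilon_0>0$ with the following property. Let $\gamma_\pm$ be glued configurations, and put
$$\sigma=1+\|S(\gamma_+)\|_2+\|S(\gamma_-)\|_2,\qquad\delta=\|\gamma_+-\gamma_-\|_{L^2(Y)}.$$
Suppose that $\sigma\delta\le\Lambda$ and $\|\Psi_\pm\|_{L^3(Y)}\le\Lambda$ for some $\Lambda\ge1$. Then, with $C$ depending only on $\Lambda$:
\begin{enumerate}
\item[(i)] $|n(\gamma_+)-n(\gamma_-)|\le C(\sigma\delta)^{1/2}$.
\item[(ii)] If $m(\gamma_-)\le\epsilon_0$ and $n(\gamma_+)\le\epsilon_0$, then
$$d_3(\gamma_+,\gamma_-)+|m(\gamma_+)-m(\gamma_-)|\le C(\sigma\delta)^{1/2},\qquad|\cF(\gamma_+)-\cF(\gamma_-)|\le C\sigma\delta .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply (\ref{trace}) to $|\Psi_+|-|\Psi_-|$. This function has $L^2(Y)$ norm at most $\delta$ and $H^1$ norm $O(\sigma)$.

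For (ii), we write $C$ for constants that depend on $\Lambda$, and $c$ for those that do not. Applying one gauge transformation to both configurations, we may assume that $\gamma_-$ is a Coulomb representative. Put $b_-=B_--B_0$. By (\ref{Weitz}) and Lemma \ref{LemPoisson},
$$\|b_-\|_6+\|\Psi_\pm\|_6+\|\Psi_\pm\|_4^2\le c\sigma,\qquad\|b_-\|_{L^3(H)}+\|\Psi_\pm\|_{L^3(H)}\le c(\epsilon_0+r^{2/3}).$$
We assume $r^{2/3}\le\epsilon_0$.

Write $(1-J)(B_+-B_-)=d\xi$, where $\xi$ has mean zero on $Y$. On $Y$ we have $d\xi=P(B_+-B_-)$, so $\|\xi\|_{L^6(Y)}\le c\delta$. Replace $\gamma_+$ by $e^\xi\gamma_+$, which does not change $\cF$. The difference $w=(b,\psi)=\gamma_+-\gamma_-$ now satisfies $\bJ w=w$ and
$$\|w\|_{L^2(Y)}\le\delta+\|\xi\|_{L^6(Y)}\|\Psi_+\|_{L^3(Y)}\le C\delta .$$
The section $s=SW_3(\gamma_+)-SW_3(\gamma_-)$ is supported in $Y$ and has $L^2$ norm at most $C\sigma$. We have
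$$*db=s^b-\mu(\Psi_+)+\mu(\Psi_-),\qquad D_{B_0}\psi=s^s-\rho(b_-)\psi-\rho(b)\Psi_+ .$$
We apply Lemma \ref{LemKey} to each equation with $\lambda=\delta/(\Lambda\sigma)$, splitting the right side into its parts on $H$ and on $Y$.

In the first equation, the part on $Y$ has $L^2$ norm at most $C\sigma$. The part on $H$ has $L^{3/2}$ norm at most $c\epsilon_0\min(\epsilon_0,\|\psi\|_3)$. Hence
$$\|b\|_3\le C(\sigma\delta)^{1/2}+c\epsilon_0\min(\epsilon_0,\|\psi\|_3),$$
and in particular $\|b\|_3\le C$.

In the second equation, the part on $Y$ has $L^2$ norm at most
$$C\sigma+c\|b_-\|_6\|\psi\|_{L^3(Y)}+c\|b\|_3\|\Psi_+\|_6\le C\sigma .$$
The part on $H$ has $L^{3/2}$ norm at most $c\epsilon_0\|w\|_3$.

Altogether, $\|w\|_3\le C(\sigma\delta)^{1/2}+c\epsilon_0\|w\|_3$. For small $\epsilon_0$ this gives $\|w\|_3\le C(\sigma\delta)^{1/2}$. Together with (i), it bounds $d_3$ and the change in $m$.

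Since $SW_3(\gamma_\pm)$ is supported in $Y$, inequality (\ref{trap}) bounds the change in $CSD$ by $C\sigma\delta+C(\sigma\delta)^{3/2}\le C\sigma\delta$. By (Q1) and (Q2), the change in $q$ is at most $C\delta$.
\end{proof}

\subsection{Decay of Energy}

\begin{Theorem}\label{ThmDecay}
For every $E$ there are constants $r_0>0$, $\theta<1$, $C$, and a compact set $\cK$ of $L^3$ configurations on $Z$, with the following property. Let $r\le r_0$, and let $\gamma$ be a smooth solution on $[t_0-1,t_0+1]$ with energy at most $E$. Then its energy on $[t_0-2^{-k},t_0+2^{-k}]$ is at most $C\theta^k$ for all $k\ge0$, and the Coulomb representatives of $\gamma(t_0)$ lie in $\cK$.
\end{Theorem}

\begin{proof}
In this proof constants may depend on $E$. We take $t_0=0$ and work in temporal gauge, so that $\|\partial_t\gamma\|_{L^2(Y)}=\|S(\gamma)\|_2$. Put $e(t)=1+\|S(\gamma(t))\|_2^2$. By (\ref{Weitz}),
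$$\Big|\frac d{dt}\int_Y|\Psi|^3\Big|\le3\|\Psi\|_4^2\,\|\partial_t\Psi\|_{L^2(Y)}\lesssim e(t).$$
Also $e(t)\le1+E$ at some time. Hence $\|\Psi(t)\|_{L^3(Y)}\lesssim1$ for all $t$.

Let $\cE_k$ be the integral of $e$ over $|t|\le2^{-k}$, and let $D_k=\cE_k-\cE_{k+1}$. Note that $D_k\ge2^{-k}$. Choose times $t_k^\pm$ with $2^{-k-1}\le\pm t_k^\pm\le2^{-k}$ and $e(t_k^\pm)\le2^{k+1}D_k$. Write $\gamma_k^\pm=\gamma(t_k^\pm)$.

Any two configurations at times $|t|\le2^{-k}$ have $L^2(Y)$ distance $O((2^{-k}\cE_k)^{1/2})$. So in the notation of Lemma \ref{LemIso},
\begin{equation}\label{pairs}
\sigma\delta\lesssim(D_k\cE_k)^{1/2}\ \text{ for }(\gamma_k^-,\gamma_k^+),\qquad\sigma\delta\lesssim\cE_k\ \text{ for }(\gamma_k^\pm,\gamma_{k+1}^\pm).
\end{equation}
In particular, the lemma applies to all these pairs with one $\Lambda=\Lambda(E)$.

Call $k$ \emph{good} if $m(\gamma_k^\pm)\le\epsilon_0$ for both signs. If $k$ is good, Lemma \ref{LemIso}(ii) gives
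$$\cE_{k+1}\le2^{-k}+\cF(\gamma_k^-)-\cF(\gamma_k^+)\lesssim\big((\cE_k-\cE_{k+1})\cE_k\big)^{1/2}.$$
This implies $\cE_{k+1}\le\theta\cE_k$ for a constant $\theta<1$.

Suppose that $0,\dots,k$ are all good, so that $\cE_k\lesssim\theta^k$. By (\ref{pairs}) and Lemma \ref{LemIso}, there is a constant $C_1$ such that
\begin{equation}\label{nstep}
n(\gamma_{k+1}^\pm)\le n(\gamma_k^\pm)+C_1\theta^{k/2},
\end{equation}
and such that, whenever $n(\gamma_{k+1}^\pm)\le\epsilon_0$,
\begin{equation}\label{mstep}
m(\gamma^\pm_{k+1})\le m(\gamma_k^\pm)+C_1\theta^{k/2},\qquad d_3(\gamma_{k+1}^\pm,\gamma_k^\pm)\le C_1\theta^{k/2}.
\end{equation}
Choose $k_0$ with $C_1\sum_{k\ge k_0}\theta^{k/2}\le\epsilon_0/2$. By (\ref{msmall}) we can then choose $r_0$ so that $m(\gamma_k^\pm)\le\epsilon_0/2$ for all $k\le k_0$. We claim that for $k\ge k_0$,
$$m(\gamma_k^\pm)\le\frac{\epsilon_0}2+C_1\sum_{k_0\le j<k}\theta^{j/2}.$$
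If this holds up to $k$, then (\ref{nstep}) gives $n(\gamma_{k+1}^\pm)\le\epsilon_0$, and (\ref{mstep}) gives the claim for $k+1$. Thus every $k$ is good, which proves the decay of the energy.

Since $\gamma_k^+\to\gamma(0)$, summing (\ref{mstep}) gives $d_3(\gamma(0),\gamma_k^+)\lesssim\theta^{k/2}$. Since $e(t_k^+)\lesssim2^k$, the Coulomb representatives of $\gamma_k^+$ lie in a bounded subset of $H^1$ that depends only on $k$ and $E$. So the set of all possible $\gamma(0)$, for all $r\le r_0$, is totally bounded in $d_3$. Any sequence in it has a subsequence that converges in $L^3$ after gauge transformations. Coulomb gauge fixing is continuous on $L^3$, so the Coulomb representatives form a precompact set.
\end{proof}

\subsection{Regularity}

\begin{Proposition}\label{PropReg}
Given $\gamma^0$ and $\Lambda$ there is an $\epsilon>0$, and given also $M$ there is an $r_0>0$, such that the following holds for $0\le r\le r_0$. Let $w$ be a weak solution of (\ref{std}) on an interval, with $\|w(t)\|_3\le\Lambda$. Suppose each $w(t)$ is the sum of a section bounded pointwise by $M$ and a section of $L^3$ norm at most $\epsilon$. Then $(\gamma,\phi(w))$ is gauge equivalent to a smooth solution of (\ref{BVP}). Its $C^k$ norms on a subinterval are bounded in terms of $k,r,\gamma^0,\Lambda,M$ and the distance to the endpoints.
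\end{Proposition}

\begin{proof}
By Lemma \ref{LemJ}(ii), $\phi(w)$ is the sum of a function bounded in $L^6$ and one of $L^3$ norm at most $C_\Lambda\epsilon$. With (Q3), this gives
\begin{equation}\label{pot}
\|D\cN(w)u\|_{3/2}\le C_\Lambda\epsilon\|u\|_3+C_{\Lambda,M}\|u\|_2 .
\end{equation}
The same holds for convex combinations of values of $w$. Also $\|u\|_2\le\|fu\|_2+Cr^{1/3}\|u\|_3$. Choose $\epsilon$ small, and then $r_0$ small. Suppose that $u=\bJ u\in L^2L^3$ satisfies $(f\partial_t+\sD+\bJ^*V)u=\bJ^*g$, where $V$ obeys (\ref{pot}). Proposition \ref{PropRes} then gives
\begin{equation}\label{apriori}
\|u\|_{L^2L^3}+\|fu\|_{H^{1/2}L^2}\lesssim\|g\|_{L^2L^{3/2}}+\|fu\|_{L^2L^2}.
\end{equation}

\emph{Step 1: time derivatives.} Write $w_h=w(\cdot+h)-w$, and let $\chi$ denote any cutoff in $t$. We claim that for $k\ge0$ and $a\in\{\frac14,\frac12,\frac34,1\}$, the left side of (\ref{apriori}) is $O(h^a)$ for $u=\chi\,\partial_t^kw_h$. We induct on $k+a$. To start, (\ref{apriori}) with $u=\chi w$ and $V=0$ shows that $fw$ is locally in $H^{1/2}L^2$.

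At each stage, the previous one has gained half a derivative in $L^2(Y)$. So $f\partial_t^kw_h$ is locally $O(h^a)$ in $L^2L^2$. If $k\ge1$, the previous stage also shows that $\partial_t^kw\in L^2L^3$ locally. By the Sobolev embedding in $t$, it shows that $\partial_t^jw$ is locally H\"older of exponent $a$ with values in $L^3$, for $j<k$.

Differentiating (\ref{std}) gives an equation for $u$ of the above form. The source $g$ consists of $\chi'f\partial_t^kw_h$ and of multilinear terms. Each multilinear term has one factor that is the difference of a smooth coefficient or of some $\partial_t^jw$ with $j<k$. Its other factors are derivatives of $w$ of order at most $k$, and at most one has order $k$ when $k\geq1$. Hence $g=O(h^a)$ in $L^2L^{3/2}$, and the claim follows. Thus $w$ and $\phi$ are smooth in $t$ with values in $L^3$.

\emph{Step 2: space derivatives.} The spinor equation has the form $(D_{B_0}-\lambda_0+V'')\psi=g$, where $V''$ is small in $L^3$ and $g\in L^2$. This operator is invertible both from $W^{1,3/2}$ to $L^{3/2}$ and from $H^1$ to $L^2$. So $\psi\in H^1$, and by induction the same holds for all its $t$-derivatives. Lemma \ref{LemStd} now shows that (\ref{feq}) holds. Moreover $N^b\in L^3$, so $\Pi b$ is smooth in $t$ with values in $H^1$.

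Pass to the gauge in which $B-B^0$ is coclosed on $Z$. All $t$-derivatives of $\gamma$ then lie in $W^{1,p}(Z)$ for $p<2$, so the quadratic terms are subcritical. We now alternate between two linear problems. The function $\phi$ solves a Neumann problem on $Y$ whose data are linear in $\partial_tb$ and $N^b$. The configuration solves the elliptic system on $Z$ obtained from (\ref{feq}) and $d^*b=0$, with $f(\partial_t\gamma+\bd_\gamma\phi)$ regarded as a source. If the source is of class $H^k$ on each side of $\Sigma$, then the solution is of class $H^{k+1}$ on each side. Indeed, tangential derivatives are estimated by difference quotients, and normal derivatives are read off from the equation. Iterating, we find that $\gamma$ is a smooth path of glued configurations, with the stated bounds.
\end{proof}

\begin{proof}[Proof of Main Theorem (i)]
Put the solution in standard gauge relative to $(B_0,0)$. The harmonic part of $b$ is determined by pairings with coclosed forms supported in $Y$. So its variation on $[-2,2]$ is bounded in terms of $E$, and after a time-independent gauge transformation it is bounded.

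By Theorem \ref{ThmDecay}, $\Pi b(t)$ and $|\Psi(t)|$ then lie in compact subsets of $L^3$ that depend only on $E$. We have $b=J\Pi b$, and $J$ is uniformly bounded on $L^3$ and on $L^{7/2}$. So for every $\epsilon$, the hypothesis of Proposition \ref{PropReg} holds on $[-2,2]$ with $\Lambda$ and $M$ independent of $r$. That proposition gives the bounds.
\end{proof}

\subsection{The Limit $r\to0$}

\begin{Proposition}\label{PropConv}
Let $r_n\to0$, and let $\gamma_n$ be smooth solutions for $r=r_n$ on $[a-1,b+1]$ with bounded energy. After gauge transformations, a subsequence converges in $C^0([a,b];L^3)$ to a solution $\gamma$ of the flow equation on $Z$. On $(a,b)$, the limit is smooth up to gauge and $\cF(\gamma_n(t))\to\cF(\gamma(t))$.
\end{Proposition}

\begin{proof}
We use the gauge of the preceding proof. Since $J\to\Pi$ uniformly on compact subsets of $L^3$, Theorem \ref{ThmDecay} shows that $\gamma_n(t)$ lies within $o(1)$ of a fixed compact subset of $L^3$, uniformly in $t$. On $Y$ we have $\partial_t\gamma_n=-S(\gamma_n)-\bd_{\gamma_n}\phi_n$, which is bounded in $L^2L^{3/2}$ by Lemma \ref{LemJ}(ii). So the pairings of $\gamma_n(t)$ with smooth sections supported off $\Gamma$ are equicontinuous. These pairings separate points of $L^3$, and the Arzel\`a-Ascoli argument gives a uniformly convergent subsequence. By Lemma \ref{LemJ}, the limit solves (\ref{std}) with $r=0$. Proposition \ref{PropReg} shows that it is smooth up to gauge.

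For any $t$ and $\delta>0$, there are times on each side of $t$, within $\delta$ of it, at which $\|S(\gamma_n)\|_2$ is bounded independently of $n$. At these times the Coulomb representatives subconverge weakly in $H^1$, so the values of $\cF$ converge. Since $\cF(\gamma_n(\cdot))$ is monotone and $\cF(\gamma(\cdot))$ is continuous, the last statement follows.
\end{proof}

\section{The Floer Complex}\label{SecFloer}

Now let $c_1(\s)$ be non-torsion, and let $q$ be the local perturbation of Proposition \ref{PropPert}. Thus the critical points on $Z$ are irreducible and nondegenerate. There is a number $E_0$ that exceeds the energy of every class of index one, such that the moduli spaces on $\R\times Z$ of index at most one and energy at most $E_0$ are regular. The trajectories of index one on $Z$ are finite in number modulo gauge and translation, and counting them computes $\HM(Z,\s)$.

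\begin{Theorem}\label{ThmBij}
For all small $r$, modulo gauge and translation, the trajectories of index one for $(Y_r,\cL)$ are in bijection with those for $Z$. The bijection preserves endpoints and homotopy classes. At each of these trajectories, the linearization of (\ref{std}) is surjective with one-dimensional kernel.
\end{Theorem}

Here, by Proposition \ref{PropRes}, we regard (\ref{std}) as the equation
\begin{equation}\label{fix}
w+R_r\big(\cN(w)+\lambda_0fw\big)=0,
\end{equation}
and its linearization as an operator on $L^2L^3$. The theorem implies part (ii) of the main theorem. Indeed, the two complexes then have the same generators and the same matrix entries, with any local system.

\subsection{Existence and Local Uniqueness}

Fix a trajectory $\gamma^0$ of index one on $Z$, in temporal gauge. It converges exponentially at both ends. Its spinor vanishes identically at no time, by unique continuation, so $\|\Psi^0(t)\|_2$ is bounded below \cite[Sections 10.8 and 13.6]{KM}. Expand
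$$\cN(w)=\cN(0)+A_rw+\cQ_r(w).$$
We have $N(0)=-(1-f)\partial_t\gamma^0$, so $\cN(0)\to0$ in $H^1L^{3/2}$ as $r\to0$. The operator $A_0(t)$ is bounded on $L^2(Z)$. By Lemma \ref{LemJ}(ii), $A_r(t)\to A_0(t)$ in operator norm from $L^2$ to $L^{3/2}$, uniformly in $t$. For $w,w'$ in the unit ball of $L^\infty L^3$, we have at each time
\begin{equation}\label{quad}
\|\cQ_r(w)-\cQ_r(w')\|_{3/2}\lesssim\big(\|w\|_3+\|w'\|_3\big)\|w-w'\|_3 .
\end{equation}
Since $H^1L^3\subset L^\infty L^3$, the same inequality holds with the norms of $H^1L^{3/2}$ and $H^1L^3$, on the unit ball of the latter.

Put $T_r=1+R_r(A_r+\lambda_0f)$. By Proposition \ref{PropRes} and the above,
\begin{equation}\label{Tconv}
T_r\to T_0\quad\text{in operator norm on }L^2(\R\times Z).
\end{equation}

\begin{Lemma}\label{LemT0}
$T_0$ is surjective. Its kernel is spanned by one element, which differs from $\partial_t\gamma^0$ by an infinitesimal gauge transformation.
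\end{Lemma}

\begin{proof}
Substituting $w=h+u$ in the equation $T_0w=h$ reduces the lemma to the same statements for the operator $\partial_t+\sD+\bJ^*A_0$ from $H^1$ to $L^2$. Here the $1$-form components are coclosed at each time. This operator is
\begin{equation}\label{lin}
u\mapsto\partial_tu+DS(\gamma^0)u+\bd_{\gamma^0}\phi,
\end{equation}
where $\phi$ has mean $i\kappa(u)$ and is otherwise chosen to make the $1$-form component coclosed.

Regularity of $\gamma^0$ means that (\ref{lin}) is surjective when $u$ and $\phi$ are unconstrained. Its kernel is then spanned by $(\partial_t\gamma^0,0)$, modulo the transformations $(u,\phi)\mapsto(u+\bd_{\gamma^0}\xi,\phi-\partial_t\xi)$. These transformations do not change the value of (\ref{lin}). Exactly one of them achieves our constraints. The part of $\xi$ with mean zero is determined by the Coulomb condition. The constant part $i\vartheta(t)$ is determined by an equation $\vartheta'+\|\Psi^0\|_2^2\,\vartheta=k$ with $k\in L^2(\R)$, which has a unique solution in $H^1(\R)$.
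\end{proof}

To fix the translation, choose an observable $p$ as in Appendix \ref{AppPert}, and a bump function $\chi\ge0$ on whose support $\frac d{dt}p(\gamma^0(t))>0$. Put
$$\Theta(w)=\int\chi(t)\big(p(\gamma^0+w)-p(\gamma^0)\big)\,dt,\qquad\ell=D\Theta(0).$$
The function $\Theta$ is gauge invariant, and $\ell$ is nonzero on $\ker T_0$. By (\ref{Tconv}), the operator $(T_r,\ell)$ from $L^2(\R\times Z)$ to $L^2(\R\times Z)\oplus\R$ has a uniformly bounded inverse for small $r$.

The same is true with $L^2L^3$ in place of $L^2(\R\times Z)$, because $R_r(A_r+\lambda_0f)$ maps $L^2(\R\times Z)$ to $L^2L^3$. It is also true with $H^1L^3$. To see this, take difference quotients, and use that $\partial_tA_r$ is bounded from $L^2$ to $L^{3/2}$ and that $\ell$ is a pairing with a smooth section of compact support.

\begin{Proposition}\label{PropIFT}
There is an $\epsilon_1>0$ such that, for all small $r$, equation (\ref{std}) has exactly one solution $w_r$ with $\Theta(w_r)=0$ and $\|w_r\|_{L^\infty L^3}\le\epsilon_1$. It tends to $0$ in $H^1L^3$ as $r\to0$. It is gauge equivalent to a trajectory with the endpoints and homotopy class of $\gamma^0$, and the linearization there is surjective with one-dimensional kernel.
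\end{Proposition}

\begin{proof}
We must solve
$$(T_rw,\ell(w))=-\big(R_r(\cN(0)+\cQ_r(w)),\ \Theta(w)-\ell(w)\big).$$
By (\ref{quad}), the contraction mapping principle in $H^1L^3$ gives a solution $w_r$, which tends to $0$ with $r$. It lies in the range of $R_r$, so $\bJ w_r=w_r$.

By Proposition \ref{PropReg}, the solution is smooth up to gauge, with bounds that are uniform in $t$. Hence $\cF$ is bounded along it and its energy is finite. Since $w_r(t)\to0$ in $L^3$ as $|t|\to\infty$, it is a trajectory in the class of $\gamma^0$. Its linearization is a small perturbation of $T_r$ on $L^2L^3$.

Let $w$ be another solution with $\Theta(w)=0$ and $\|w\|_{L^\infty L^3}\le\epsilon_1$. For small $a>0$ put $v=\mathrm{sech}(at)$ and $u=v\cdot(w-w_r)\in L^2L^3$. Then
$$T_ru=R_r\big((v'/v)fu-v\cdot(\cQ_r(w)-\cQ_r(w_r))\big).$$
So $\|T_ru\|_{L^2L^3}\lesssim(a+\epsilon_1)\|u\|_{L^2L^3}$. Since $\Theta(w)=\Theta(w_r)$, the number $|\ell(u)|$ obeys the same bound. For small $a$ and $\epsilon_1$ it follows that $u=0$.
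\end{proof}

\subsection{Every Trajectory Arises in This Way}

\begin{Lemma}\label{LemLimit}
Let $r_n\to0$, and let $\gamma_n$ be trajectories of index one for $r=r_n$. After translations and passing to a subsequence, there is a trajectory $\gamma^0$ of index one on $Z$ such that $\sup_{t\in\R}d_3(\gamma_n(t),\gamma^0(t))\to0$.
\end{Lemma}

\begin{proof}
We follow the argument of \cite[Section 16]{KM}. We may assume that the endpoints $\alpha,\beta$ are independent of $n$. Then so is the energy, and it is at most $E_0$.

Take small disjoint $d_3$-neighborhoods of the critical points, each of which maps into a small ball in the Picard torus. By Proposition \ref{PropConv}, there is an $\epsilon>0$ such that for large $n$, the point $\gamma_n(t)$ lies in one of these neighborhoods whenever the energy on $[t-2,t+2]$ is less than $\epsilon$. The remaining times are covered by a bounded number of intervals of bounded length. After passing to a subsequence, these form clusters whose mutual distances tend to infinity. Near each cluster, $\gamma_n$ converges locally to a trajectory on $Z$.

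Between two consecutive clusters, and outside the first and the last, $\gamma_n$ stays near a single critical point. By the convergence of $\cF$ in Proposition \ref{PropConv}, the values of $\cF$ at the two ends of such a stretch approach the same critical value. So no energy is lost, and we obtain a broken trajectory from $\alpha$ to $\beta$ with the same energy as $\gamma_n$. It therefore has index one. Each of its nonconstant components has index at least one, by regularity. So there is exactly one such component $\gamma^0$.

This component carries all the energy. Hence, after translation, $\gamma_n$ has arbitrarily small energy outside a large compact interval. There it is uniformly close to $\alpha$ or $\beta$, by Proposition \ref{PropConv} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBij}]
Proposition \ref{PropIFT} assigns a trajectory for $(Y_r,\cL)$ to each of the finitely many trajectories of index one on $Z$. These converge uniformly to the given ones as $r\to0$, so they are pairwise inequivalent for small $r$.

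Suppose that for some $r_n\to0$ there were further trajectories $\gamma_n$ of index one. Let $\gamma^0$ be as in Lemma \ref{LemLimit}. Translating $\gamma_n$ by $o(1)$, we arrange that $\Theta=0$. We will put $\gamma_n$ in standard gauge relative to $\gamma^0$, in such a way that $w_n\to0$ in $L^\infty L^3$. This contradicts the uniqueness in Proposition \ref{PropIFT}.

At each time, take a representative within $o(1)$ of $\gamma^0(t)$ in $L^3$. Correct it by the transformation $e^\xi$, where $d\xi=(1-J)b$ and $\xi$ has mean zero. Since $\Psi^0$ is bounded, the result is still within $o(1)$ of $\gamma^0(t)$. It is unique up to a constant phase, which we fix by requiring $\ip{f\psi}{i\Psi^0}=0$ with $\psi$ small. This gives a smooth gauge in which $\bJ w_n=w_n$ and $w_n\to0$ in $L^\infty L^3$.

In this gauge $\phi=\phi_r(N^b)+ic(t)$ for some real function $c$. Pair the spinor equation with $i\Psi^0$. Our normalization gives $\ip{f\partial_t\psi}{i\Psi^0}=-\ip{f\psi}{i\partial_t\Psi^0}$, and $D_{B_0}$ can be moved onto $\Psi^0$. So every term other than $c\ip{f\Psi}{\Psi^0}$ tends to zero uniformly in $t$, and hence so does $c$.

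A further transformation $e^{i\vartheta(t)}$ achieves standard gauge if
$$\vartheta'=c-\ip{e^{i\vartheta}\Psi}{i\Psi^0}=-\|\Psi^0\|_2^2\sin\vartheta+o(1).$$
For any small $\epsilon>0$ and large $n$, the interval $|\vartheta|\le\epsilon$ is forward invariant under this equation. A limit of solutions starting at times tending to $-\infty$ is a solution on $\R$ with $|\vartheta|\le\epsilon$. This completes the proof.
\end{proof}

\section{A Lagrangian for Which Gluing Fails}\label{SecFail}

In this section $S=SW_3-(\eta,0)$, the piece $Y$ is the ball of radius $r$ about a point $x$, and $Y'$ is the closure of its complement. Since $c_1(\s|_{Y'})$ is non-torsion, the corollary to the main theorem of \cite{N1} applies. It says that $\cL(Y')$ is a Lagrangian submanifold, covered by the monopoles on $Y'$ in Coulomb gauge. So paths in $\cL(Y')$ lift, and glued configurations and trajectories are defined as in Section \ref{SecSetup}.

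\begin{Lemma}\label{LemBall}
Let $r_n\to0$, and let $\gamma_n$ be any monopoles on $Z\setminus B(x,r_n)$. After gauge transformations, a subsequence converges in $C^\infty_{\mathrm{loc}}(Z\setminus\{x\})$ to a monopole on $Z$.
\end{Lemma}

\begin{proof}
The function $h=|\Psi_n|^2$ satisfies $\Delta h+h^2\le Ch$. The Keller-Osserman barrier argument gives $h\lesssim\mathrm{dist}(\cdot,B(x,r_n))^{-2}$. So a subsequence converges to a monopole on $Z\setminus\{x\}$ with $|\Psi|\lesssim1/\varrho$, where $\varrho$ is the distance to $x$.

The three-dimensional equations are conformally invariant. In the metric $\varrho^{-2}g$, the spinor $\tilde\Psi=\varrho\Psi$ solves them with the same connection, and the perturbing $2$-form $*\eta$ has norm $O(\varrho^2)$. Near $x$ this metric is asymptotic to the round cylinder, with coordinate $T=-\log\varrho$ and scalar curvature $2$. By (\ref{Bochner}), the bounded function $\tilde h=|\tilde\Psi|^2$ satisfies $\tilde\Delta\tilde h+\frac34\tilde h\le0$ for large $T$. Comparison with $Ce^{-3T/4}+\epsilon e^{3T/4}$ gives $\tilde h\lesssim\varrho^{3/4}$.

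Hence $|\Psi|^4\lesssim\varrho^{-5/2}$, so $\Psi\in L^4(Z)$ and $F_{B^t}\in L^2(Z)$. The curvature has no flux through small spheres about $x$, so it is closed across $x$, and $B$ is of class $H^1$ in a suitable gauge. A cutoff argument shows that the Dirac equation also holds across $x$. Elliptic regularity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a closed set $W=Z\setminus B(x,\varrho_0)$ on which the finitely many monopoles of $Z$ remain pairwise gauge inequivalent. Choose disjoint $C^0$ neighborhoods of their gauge orbits on $W$. The class of a connection in the Picard torus is determined by pairings with coclosed forms supported in $W$. So we may assume that each neighborhood maps into a small ball in that torus.

By Lemma \ref{LemBall}, for small $r$ every monopole on $Y'$ restricts into one of these neighborhoods. A trajectory is a continuous path of such monopoles, so it stays in a single neighborhood. Its two endpoints therefore agree, and its homotopy class is trivial. So its energy is zero and it is constant.

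For generic $\eta$ the monopoles on $Z$ are nondegenerate \cite{Fr}. The Floer complex of $(Y,\cL(Y'))$ then has one generator for each monopole, and its differential vanishes for every local system.

For the example, let $Z=(S^1\times S^2)\#(S^1\times\Sigma_2)$, where $\Sigma_2$ has genus two. Let $\s$ be torsion on the first summand. On the second, let it be pulled back from $\Sigma_2$, with $\ip{c_1}{[\Sigma_2]}=2$. Then $\HM(Z,\s;\bF)=\bF^2$, and the generator of $H_1(S^1\times S^2)$ acts on it with rank one. This follows from \cite[Theorem 5.2]{OS2}, \cite[Proposition 6.4]{OS} and \cite{KLT}. In particular, $Z$ has at least two monopoles.

The action is the connecting homomorphism associated to a local system with fiber $\bF[y]/(y^2)$ and holonomy $1+y$. With this local system, the homology of $Z$ has dimension $2$ over $\bF$. The homology of $(Y,\cL(Y'))$ has dimension twice the number of monopoles, which is at least $4$.
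\end{proof}

\appendix

\section{Local Perturbations}\label{AppPert}

The cylinder functions of \cite[Section 11]{KM} use Coulomb gauge on all of $Z$, so their gradients do not vanish on $H$. We localize them. A different localization, for a similar purpose, appears in \cite{Wa}.

Let $U$ be a smoothly embedded ball with closure in $Z\setminus\Gamma$, and let $G_U$ be the regularized Poincar\'e operator of $U$ \cite[Section 3]{CM}. It is a pseudodifferential operator of order $-1$ from $1$-forms to functions on $U$. The difference $G_U(d\xi)-\xi$ is constant for every $\xi$, and the adjoint of $G_U$ preserves compact support in $U$.

Write $b=B-B_0$. For a smooth spinor $\Upsilon$ with compact support in $U$, put
$$\zeta_\Upsilon(\gamma)=\int_U(e^{G_Ub}\Psi,\Upsilon).$$
A gauge transformation multiplies all the $\zeta_\Upsilon$ for a given $U$ by the same phase. An \emph{observable} is the real or imaginary part of one of the following gauge invariant functions:
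\begin{enumerate}
\item[(a)] $\zeta_\Upsilon\overline{\zeta_{\Upsilon'}}$, where $\Upsilon$ and $\Upsilon'$ belong to the same ball;
\item[(b)] $\ip{b}{*dc}$, where $c$ is a smooth $1$-form supported off $\Gamma$;
\item[(c)] $\exp(2\pi i\ip{b}{c_j})$, where the $c_j$ are coclosed forms supported off $\Gamma$ and dual to a basis of $H^1(Z;2\pi i\Z)$.
\end{enumerate}
A \emph{local perturbation} is a finite sum of functions $g(p_1,\dots,p_k)$, where $g\in C_c^\infty(\R^k)$ and the $p_i$ are observables. We require the list to contain $|\zeta_\Upsilon|^2$ for each $\Upsilon$ that occurs in it.

The operator $G_U$ gains one derivative and $|e^{G_Ub}|=1$. Differentiating the formula for $\zeta_\Upsilon$ therefore gives the following properties.
\begin{enumerate}
\item[(Q1)] $q$ depends only on the restriction of $\gamma$ to a compact subset of $Z\setminus\Gamma$, and $\nabla q$ is supported there. We take $r$ so small that this set lies in the interior of $Y$.
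\item[(Q2)] $\|\nabla q(\gamma)\|_2\le C(1+\|\Psi\|_{L^2(Y)})$.
\item[(Q3)] $\nabla q$ is a smooth map from $L^3$ to $L^3$, with derivatives bounded on bounded sets. Its first derivative is bounded on $L^2$, uniformly on bounded subsets of $L^3$. The map $\nabla q$ also preserves the higher Sobolev spaces.
\end{enumerate}

\begin{Lemma}\label{LemSep}
Observables separate the points and the tangent vectors of the space of irreducible configurations modulo gauge.
\end{Lemma}

\begin{proof}
Suppose that all observables agree on $\gamma$ and $\gamma'$. By (b), the curvatures agree off $\Gamma$, and hence everywhere. By (c), we may then assume $B=B'$. By (a), on each ball $\Psi'$ is a constant unit multiple of $\Psi$. Fix a small ball in $Z\setminus\Gamma$ on which $\Psi\ne0$. Every point of $Z\setminus\Gamma$ lies in an embedded ball that contains this one, so the multiple is the same everywhere. The argument for tangent vectors is the linearization of this one.
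\end{proof}

\begin{Proposition}\label{PropPert}
Let $c_1(\s)$ be non-torsion. There are a local perturbation $q$ and a number $E_0$ with the properties listed at the start of Section \ref{SecFloer}.
\end{Proposition}

\begin{proof}
Local perturbations are tame in the sense of \cite[Definition 10.5.1]{KM}. The proof is that of \cite[Theorem 11.1.2]{KM}, with $G_U$ replacing the operator of order $-1$ that defines Coulomb gauge there. As in \cite[Section 11.6]{KM}, a countable dense family of local perturbations generates a Banach space of tame perturbations. The transversality arguments of \cite[Sections 12 and 15]{KM} use cylinder functions through their ability to separate points and tangent vectors, which Lemma \ref{LemSep} provides. So this space contains an arbitrarily small $q_\infty$ for which all critical points are nondegenerate and all moduli spaces are regular. Since $q_\infty$ is small and $c_1(\s)$ is non-torsion, there are no reducible critical points. Thus its complex computes $\HM(Z,\s)$.

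The classes of index one for $q_\infty$ have finitely many energies. Let $E_0$ exceed them all. The perturbation $q_\infty$ is a convergent series of local perturbations, with partial sums $q_N$. We apply the compactness theorems of \cite[Sections 11.6 and 16]{KM} to the sequence $q_N\to q_\infty$.

For large $N$, the critical points of $q_N$ are nondegenerate and correspond to those of $q_\infty$. A sequence of nonconstant trajectories for $q_N$, of index at most one and energy at most $E_0$, subconverges to a broken trajectory for $q_\infty$. By regularity, the limit is unbroken and has index one. The implicit function theorem then shows that, for large $N$, such trajectories are regular and are in bijection with the trajectories of index one for $q_\infty$. We take $q=q_N$.
\end{proof}

\section{Some Harmonic Analysis}

\begin{Theorem}[\cite{MZ}]\label{ThmMZ}
If a measure $\nu$ on $Z$ satisfies $\nu(B(x,s))\le Ms^2$ for all balls, then $\int|k|\,d\nu\le CM\|k\|_{W^{1,1}(Z)}$.
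\end{Theorem}

The next result is due to Shen \cite[Theorem 3.1]{Sh}. See \cite{AM} for spaces of homogeneous type.

\begin{Theorem}\label{ThmShen}
Let $T$ be a linear operator of norm at most $M$ on $L^2(Z)$. Suppose that for every ball $B$, and every $\beta$ vanishing on $8B$,
$$\Big(\frac1{|B|}\int_B|T\beta|^4\Big)^{1/4}\le M\Big(\frac1{|4B|}\int_{4B}|T\beta|^2\Big)^{1/2}.$$
Then $T$ is bounded on $L^p(Z)$ for $2<p<4$, with norm depending only on $p$, $M$ and $Z$.
\end{Theorem}

The last result is the multiplier theorem of Weis \cite{Wei}. Its hypothesis of $R$-boundedness is automatic here, because bounded families of operators from a space of cotype $2$ to a space of type $2$ are $R$-bounded \cite[Proposition 1.13]{AB}.

\begin{Theorem}\label{ThmMult}
Let $1<p_1\le2\le p_2<\infty$. Let $M(\tau):L^{p_1}(Z)\to L^{p_2}(Z)$ be a $C^1$ family of operators with $\|M(\tau)\|+|\tau|\,\|M'(\tau)\|\le1$. Then $M$ is a Fourier multiplier from $L^2L^{p_1}$ to $L^2L^{p_2}$, with norm depending only on $p_1$ and $p_2$.
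\end{Theorem}

\begin{thebibliography}{99}
\bibitem{AB} W. Arendt and S. Bu, \emph{The operator-valued Marcinkiewicz multiplier theorem and maximal regularity}, Math. Z. 240 (2002), 311--343.
\bibitem{AM} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I}, Adv. Math. 212 (2007), 225--276.
\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.
\bibitem{DFL} A. Daemi, K. Fukaya and M. Lipyanskiy, \emph{Lagrangians, $SO(3)$-instantons and the Atiyah-Floer conjecture}, preprint, 2021.
\bibitem{Fr} K. Fr{\o}yshov, \emph{The Seiberg-Witten equations and four-manifolds with boundary}, Math. Res. Lett. 3 (1996), 373--390.
\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.
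\bibitem{KM2} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010), 301--364.
\bibitem{KLT} \c C. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF$=$HM, I--V}, Geom. Topol. 24 (2020).
\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem{MZ} N. Meyers and W. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977), 1345--1360.
\bibitem{N1} T. Nguyen, \emph{The Seiberg-Witten equations on manifolds with boundary I: the space of monopoles and their boundary values}, arXiv:1008.2013.
\bibitem{N2} T. Nguyen, \emph{The Seiberg-Witten equations on manifolds with boundary II: Lagrangian boundary conditions for a Floer theory}, arXiv:1008.2017.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.
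\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. 121 (2004), 1--34.
\bibitem{SaWe} D. Salamon and K. Wehrheim, \emph{Instanton Floer homology with Lagrangian boundary conditions}, Geom. Topol. 12 (2008), 747--918.
\bibitem{SaWe2} D. Salamon and K. Wehrheim, \emph{An open-closed isomorphism for instanton Floer homology}, preprint, 2025.
\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.
\bibitem{Wa} D. Wang, \emph{Monopoles and Landau-Ginzburg models II: Floer homology}, arXiv:2005.04333.
\bibitem{We} K. Wehrheim, \emph{Anti-self-dual instantons with Lagrangian boundary conditions II: bubbling}, Comm. Math. Phys. 258 (2005), 275--315.
\bibitem{Wei} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.
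\end{thebibliography}

\end{document}
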